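\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\tr}[1]{\mathrm{tr}\{#1\}}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title{Measuring entanglement entropies with the optimal exponent\\ by site-local operations on copies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Site-by-site interference of copies measures the R\'enyi entanglement entropy $S_n$ of a lattice system at a cost of about $e^{2(n-1)S_n}$ copies. We reduce this cost to its $n$th root, up to a factor polynomial in the number of sites and in the entropy, without coupling different sites. No measurement has a smaller exponent. The scheme works for every pure state and extends to the von Neumann entropy and the entanglement spectrum. It uses auxiliary qubits and classical feed-forward, and extracts all the entanglement it needs from the copies themselves. In particular, $O(L)$ copies of an unknown $L$-site state that is appreciably entangled across every cut yield an exact GHZ state. We apply the scheme to a quench of hard-core bosons and show that it tolerates a preparation error independent of the entropy.
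\end{abstract}

\maketitle

Interference between copies of a many-body state gives direct access to its entanglement \cite{Ekert,Alves}. Daley, Pichler, Schachenmayer and Zoller \cite{Daley} showed that a Fourier transform among $n$ copies of each lattice site, followed by atom counting, measures the R\'enyi entropy of any integer order $n\ge2$. The two-copy version has been realized in quantum gas microscopes \cite{Islam,Kaufman}, and the method has been carried over to fermions and qubits \cite{Pichler13,Barthel}. Its attraction is that different sites never have to be coupled during the measurement. Its weakness is that the signal is exponentially small in the entropy, so that only the early stage of entanglement growth after a quench can be followed. Below we show that the exponent can be lowered to the limit allowed by quantum mechanics while the sites remain uncoupled.

We consider an unknown pure state $\ket\psi$ of $L\ge2$ sites of arbitrary finite dimension, divided into regions $A$ and $B$. We write $p_n=\tr{\rho_A^n}=e^{-(n-1)S_n}$. A protocol is \emph{site-local} if every operation acts only on the copies of one site and on auxiliary qubits belonging to that site. Measurement results may be used to choose later operations anywhere, but no entanglement is supplied. The cost is the number of copies of $\ket\psi$ consumed.

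The scheme of Ref.~\cite{Daley} is site-local. It averages a random phase with mean $p_n$, so a fixed relative accuracy costs of order $p_n^{-2}$ copies. Recent replica schemes have the same scaling \cite{Barthel}, and local randomized measurements \cite{Elben} have a cost exponential in the size of $A$. Unrestricted measurements do much better. Let $\pi_A$ permute $M$ copies of $A$ according to $\pi\in\Sym_M$. For a Young diagram $\lambda$ with character $\chi_\lambda$ and dimension $d_\lambda$, define
\begin{equation}\label{schur}
P_\lambda=\frac{d_\lambda}{M!}\sum_\pi\chi_\lambda(\pi)\pi_A,\qquad
q_\lambda=\tr{P_\lambda\rho_A^{\otimes M}}.
\end{equation}
Measuring $\lambda$ \cite{Keyl} is optimal for every property of the spectrum. In dimension $d$ it gives $S_n$ from $\Theta(d^{2-2/n})$ copies \cite{Acharya}, whereas $p_n^{-2}$ can be as large as $d^{2n-2}$. However, this measurement acts coherently on all sites of $A$. Proposals for such many-site operations rely on a control system coupled to all of them \cite{Pichler16} or on a separately prepared GHZ state \cite{Quek}.

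Our main result is that neither resource is needed. \emph{For every fixed $\delta>0$ and every $M\ge2$ there is a site-local protocol that, for every pure state, samples $q_\lambda$ within total variation distance $\delta$ using}
\begin{equation}\label{main}
N=O\big(L^3\log L\cdot M\log M\big)
\end{equation}
\emph{copies.} The constant depends only on $\delta$. A simpler protocol applies if $\ket\psi$ is entangled across every cut. Put $\gamma(R)=1-\tr{\rho_R^2}$, and let $\gamma$ be its minimum over all nonempty proper sets $R$ of sites. \emph{If $\gamma>0$, then $q_\lambda$ can be sampled exactly, without knowledge of $\gamma$, using on average}
\begin{equation}\label{gapped}
N\le M+\frac{12L}{\gamma}\lceil\log_2M!\rceil
\end{equation}
\emph{copies.} For R\'enyi entropies $M=O(p_n^{-2/n})$ suffices, so the exponential part of the cost changes as
\begin{equation}\label{root}
e^{2(n-1)S_n}\ \longrightarrow\ e^{2(n-1)S_n/n}.
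\end{equation}

Both protocols extract perfect entanglement from the unknown state. For two parties this can be done by the universal concentration of Matsumoto and Hayashi \cite{MH}, which Matsumoto used to imitate global measurements asymptotically \cite{Matsumoto}. Bipartite universal distillation has since been developed much further \cite{Leone,Tirone,Takagi}. These results treat all of $A$ as a single party, which can already measure $\lambda$ by itself. Multipartite protocols are available for known states \cite{SVW,Vrana} and for the W class \cite{Botero}. We need one that works for unknown states with far fewer copies than tomography requires. Our construction builds on the swap-test algorithms that locate a hidden product cut \cite{Bouland,Hinsche}, and it combines weak resources in a way that resembles superactivation of bound entanglement \cite{SST}.

\emph{Scheme for arbitrary $n$}--- We first assume $\gamma>0$. The protocol has three steps.

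\textbf{(1)} From fresh copies, distill $\lceil\log_2M!\rceil$ GHZ states $(\ket{0\dots0}+\ket{1\dots1})/\sqrt2$, with one qubit on each site. We show below that each costs at most $12L/\gamma$ copies on average.

\textbf{(2)} Prepare $M$ further copies, $\ket\Psi=\ket\psi^{\otimes M}$. Site 1 prepares a register in a uniform superposition of the binary labels of all $\pi\in\Sym_M$. Each bit of the label is copied coherently to all sites, using one GHZ state, a CNOT, a measurement and conditional bit flips \cite{Eisert}. Every site in $A$ permutes its $M$ copies as its label dictates. The other sites' labels are then measured in the $\sigma^x$ basis, and site 1 corrects the resulting signs. The state is now
\begin{equation}
W\ket\Psi=\frac1{\sqrt{M!}}\sum_\pi\ket\pi\otimes\pi_A\ket\Psi .
\end{equation}

\textbf{(3)} Site 1 measures the irreducible representation $\lambda$ of its register under the action $\mathsf R(\tau)\ket\pi=\ket{\pi\tau^{-1}}$.

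Steps (2) and (3) are generalized phase estimation \cite{Harrow}. Since $W$ is an isometry and $\mathsf R(\tau)W=W\tau_A$, the outcome has exactly the distribution $q_\lambda$. This gives Eq.~(\ref{gapped}).

One diagram yields estimates of all moments with $n\le M$, namely $\hat p_n=\chi_\lambda(n\text{-cycle})/d_\lambda$. For example,
\begin{equation}
\hat p_2=\frac{1}{M(M-1)}\sum_i\lambda_i(\lambda_i-2i+1).
\end{equation}
These are the unbiased estimators of Ref.~\cite{Acharya}. In the supplementary material we derive the dimension-independent bound
\begin{equation}\label{var}
\frac{\mathrm{Var}\,\hat p_n}{p_n^2}\le\Big(1+\frac{n}{Mp_n^{2/n}}\Big)^n-1 .
\end{equation}
If $S_n\le s$, a relative root-mean-square error $\sigma\le1$ is therefore reached with
\begin{equation}\label{M}
M=\big\lceil2n^2\sigma^{-2}e^{2(n-1)s/n}\big\rceil .
\end{equation}
We also show there that no measurement improves this exponent, and that any $M$-copy measurement of a property of the entanglement spectrum can be replaced by a sample of $q_\lambda$. For Schmidt rank at most $r$, the von Neumann entropy thus needs only $M=O(r^2)$ at fixed accuracy \cite{Acharya}. The sharper estimators of Refs.~\cite{CGW,CW} carry over in the same way.

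\emph{Distillation from unknown copies}--- Distillation proceeds in rounds $k=1,\dots,K$, each using four fresh copies. On site $j$, let $Z_{jk}$ swap copies 1 and 2 of round $k$, and let $Z'_{jk}$ swap copies 3 and 4. Let $X_j$ exchange the two pairs ($1\leftrightarrow3$, $2\leftrightarrow4$) in all rounds at once, so that $X_jZ_{jk}X_j=Z'_{jk}$. Identical pure copies satisfy
\begin{equation}\label{stab}
\prod_jZ_{jk}=\prod_jZ'_{jk}=\prod_jX_j=1 .
\end{equation}

\textbf{(a)} Each site measures the products $Z_{jk}Z'_{jk}=(-1)^{v_{jk}}$, without measuring the factors. These products commute with all the operators just defined, so Eq.~(\ref{stab}) still holds. On the resulting subspace,
\begin{equation}\label{anti}
X_jZ_{jk}=(-1)^{v_{jk}}Z_{jk}X_j .
\end{equation}

\textbf{(b)} Each site picks a round $k_j$ with $v_{jk_j}=1$ and sets $\bar Z_j=Z_{jk_j}$. If there is none, it sets $\bar Z_j=1$. It then measures $Z_{jk}\bar Z_j^{\,v_{jk}}=(-1)^{z_{jk}}$ for all $k$. By Eq.~(\ref{anti}) these operators commute with $X_j$. Equation~(\ref{stab}) is again preserved, and now implies
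\begin{equation}\label{logical}
\prod_jX_j=1,\qquad\prod_j\bar Z_j^{\,v_{jk}}=(-1)^{\sum_jz_{jk}} .
\end{equation}

On every site with some $v_{jk}=1$, the anticommuting involutions $X_j$ and $\bar Z_j$ define a qubit, which can be moved to an auxiliary qubit. Regard $v_k=(v_{jk})_j$ as a vector in $\mathbb F_2^L$, with unit vectors $e_j$. It has even weight by Eq.~(\ref{stab}). If $e_i+e_j$ lies in the span of $v_1,\dots,v_K$, then Gaussian elimination in Eq.~(\ref{logical}) gives the value of $\bar Z_i\bar Z_j$. When all other sites $l$ measure $X_l$, the value of $X_iX_j$ is known as well, and \emph{sites $i$ and $j$ hold an exact Bell pair}. If the span contains all even vectors, then Eq.~(\ref{logical}) by itself specifies \emph{an exact GHZ state}, up to known bit flips.

It remains to count the rounds. Identify a region $R$ with its indicator vector, and say that it \emph{survives} round $k$ if $v_k\cdot R=0$. The $v_k$ are independent and satisfy $\mean{(-1)^{v_k\cdot R}}=\tr{\rho_R^2}^2$. Hence
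\begin{equation}\label{survive}
\Pr[v_k\cdot R=0]=\frac{1+[1-\gamma(R)]^2}{2}\le1-\frac{\gamma(R)}2 .
\end{equation}
The span contains all even vectors exactly when no nonempty proper region has survived all rounds. We repeat step (a) until this happens, and only then perform step (b). A union bound over the cuts gives $\Pr[K>m]\le2^{L-1}(1-\gamma/2)^m$. Summing over $m$, with each term capped at one,
\begin{equation}
\mean K\le\Big\lceil\frac{2(L-1)\ln2}{\gamma}\Big\rceil+\frac2\gamma\le\frac{3L}\gamma .
\end{equation}
This is the cost of $12L/\gamma$ copies used in step (1).

The dependence on $L$ is optimal for GHZ distillation up to a logarithm. Jones and Montanaro \cite{Jones} proved that $\Omega(L/\log L)$ copies are needed to distinguish pure states that factorize across some cut from pure states at trace distance at least $1/2$ from all of these. The latter have $\gamma\ge1/4$, while site-local operations on the former give GHZ fidelity at most $1/2$. Any protocol that distills from all states with $\gamma\ge1/4$ would therefore distinguish the two classes in a constant number of repetitions.

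For bosons, the only operation needed on the atoms is a swap controlled by an auxiliary qubit of the same site. It consists of the beamsplitter of Ref.~\cite{Daley}, a phase $(-1)^{\hat n}$ on the antisymmetric output conditioned on the qubit, and the inverse beamsplitter.

\emph{Scheme for arbitrary pure states}--- A weakly entangled cut makes Eq.~(\ref{gapped}) large. It cannot simply be ignored, because a small admixture can dominate an exponentially small $p_n$. The remedy is that a weak cut also needs little quantum communication. Suppose a region $C$ has largest eigenvalue $\|\rho_C\|=1-\eta$. Then everything in its $M$ copies that matters for $\lambda$ can be compressed into roughly $\eta M\log M$ qubits, however large $C$ is.

The general protocol first runs step (a) alone, to find out how many rounds it takes to link each pair of sites. It then merges the sites into clusters, starting with the cheapest links. At each merger, one cluster compresses its register and teleports it to the other with distilled Bell pairs. A link that takes $K$ rounds is used only by a cluster with $\eta=O(L^2/K)$. The factor $K$ in the price of a Bell pair then cancels against the number of pairs required. After at most $L-1$ mergers, a single site measures $\lambda$. The full protocol and the proof of Eq.~(\ref{main}) are given in the supplementary material.

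\emph{Example of a quench of hard-core bosons}--- In a quench, $\gamma$ can be bounded by ordinary correlations. Let $c$ be the connected correlator of two operators of norm at most one, on sites separated by a cut $R$. Put $\eta=1-\|\rho_R\|\le\gamma(R)$. The leading Schmidt term is at trace-norm distance $2\sqrt\eta$ from $\ket\psi$, and at most $4\eta$ from the product of the marginals. Thus $|c|\le6\sqrt{\gamma(R)}$. Every cut of a connected lattice separates some bond, so
\begin{equation}\label{corr}
\gamma\ge\frac1{36}\min_{\text{bonds}}|c|^2 .
\end{equation}

As in Ref.~\cite{Daley}, take hard-core bosons with tunnelling $J$ and every second site initially occupied, here on a ring of even length. After a Jordan--Wigner transformation, the hopping matrix $h$ anticommutes with $D=\mathrm{diag}((-1)^j)$. The one-body density matrix is therefore $(1+e^{-2iht}D)/2$. Number conservation gives $\mean{\sigma_j^x}=0$, and on every bond
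\begin{equation}
|\mean{\sigma^x_j\sigma^y_{j+1}}|=\Big|\frac1L\sum_q\cos q\,\sin(4Jt\cos q)\Big|,
\end{equation}
where $q$ runs over the fermion momenta. For large $L$ this tends to the Bessel function $|\mathcal J_1(4Jt)|$. For $Jt\gtrsim1$ and away from its zeros, $1/\gamma=O(Jt)$. Near the zeros one can use Eq.~(\ref{main}). When $S_n$ grows linearly in time \cite{CC}, Eq.~(\ref{root}) means that $N$ copies follow the growth $n$ times longer than with the Fourier scheme, to leading order for $\ln N\gg\ln L$.

\emph{Simplified scheme without auxiliary qubits}--- Purity also simplifies the original measurement when only beamsplitters are available, though without changing its exponent. Arrange the copies in a row. Interfere the pairs $(1,2),(3,4),\dots$ on the sites of $A$, and the pairs $(2,3),(4,5),\dots$ on those of $B$. Let $y_c=\pm1$ be the measured swap of copies $c$ and $c+1$, on $A$ for odd $c$ and on $B$ for even $c$. Then
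\begin{equation}
\mean{y_cy_{c+1}\cdots y_{c+n-2}}=p_n .
\end{equation}
Indeed, the left side is $\mean{\pi_A\tau_B}$, where $\pi$ and $\tau$ collect the odd and the even transpositions. On identical pure copies $\tau_B$ acts as $\tau_A$, and $\pi\tau$ is an $n$-cycle. One layer of two-copy beamsplitters with parity detection thus gives every order up to the number of copies. This includes hard-core bosons, through the two-copy readout of Ref.~\cite{Daley}. Closing a row of $2n$ copies into a ring recovers the known measurement of $p_n^2$ \cite{Subasi,Deside}.

\emph{Robustness against imperfections}--- Since the number of copies is exponential in the entropy, one might expect the allowed preparation error to be exponentially small. For the three-step scheme this is not so. Let every copy be in the state $\varrho=(1-\zeta)\ket\psi\langle\psi|+\zeta\varrho'$, with an arbitrary state $\varrho'$. Purity is used only in distillation, and each GHZ state involves only $O(L/\gamma)$ copies. If $\zeta\le c_0\gamma/L$, for an absolute constant $c_0$, the GHZ states can be purified at a constant rate (see the supplementary material). Steps (2) and (3) then measure the spectrum of the actual reduced state $\varrho_A$. We assume throughout that the site-local operations themselves are ideal.

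The gain also persists when fewer copies can be stored. For fixed $n$ and $n\le M\le p_n^{-2/n}$, we average $\hat p_n$ over independent runs. Equations (\ref{gapped}) and (\ref{var}) give a total cost
\begin{equation}
O\Big(\frac{L\log M}{\gamma M^{n-1}}\cdot\frac1{\sigma^2p_n^2}\Big).
\end{equation}
The second factor is the cost of the Fourier scheme, so an advantage appears once $M^{n-1}\gg(L/\gamma)\log M$.

\emph{Summary}--- For pure states, site-local operations with feed-forward measure every property of the entanglement spectrum as efficiently as unrestricted measurements, up to a factor $O(L^3\log L\log M)$. For R\'enyi entropies this replaces the exponential cost of many-body interference by its $n$th root, which is optimal. The price is local quantum memory, control beyond present microscope experiments, and access to the whole system. The best power of $L$, and the corresponding limit for strongly mixed global states, remain open.

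\newpage
\section*{Supplementary material}

\section{Relationship between the Young diagram and other measurements}

Schur--Weyl duality and the permutation symmetry of identical copies give \cite{MH}
\[
\ket\psi^{\otimes M}=\sum_\lambda\sqrt{q_\lambda}\,\ket{\phi_\lambda}\otimes\ket{\Phi_\lambda}.
\]
Here $\ket{\phi_\lambda}$ lies in the product of the irreducible representations $\lambda$ of the unitary groups of $A$ and $B$. The vector $\ket{\Phi_\lambda}$ is a fixed maximally entangled state of the two corresponding representations of $\Sym_M$.

Average over $U_A^{\otimes M}\otimes U_B^{\otimes M}$. By Schur's lemma the result is $\sum_\lambda q_\lambda\omega_\lambda$, with states $\omega_\lambda$ that do not depend on $\psi$. An estimator that succeeds with a given probability on all states with a given entanglement spectrum does so on this average too. It can therefore be simulated from a sample of $q_\lambda$. Hence Eqs.~(\ref{main}) and (\ref{gapped}) apply with $M$ equal to the cost of the best unrestricted measurement, with a loss of at most $\delta$ in success probability.

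The same argument shows that access to $B$ does not help an unrestricted measurement, since $q_\lambda$ can be sampled from $\rho_A^{\otimes M}$. For fixed integer $n\ge2$ and fixed small additive error, estimating $S_n$ for all $d$-dimensional states requires $\Omega(d^{2-2/n})$ copies \cite{Acharya}. All states of Schmidt rank at most $d=\lfloor e^s\rfloor$ have $S_n\le s$. Provided $A$ and $B$ have dimension at least $d$, any protocol valid for all states with $S_n\le s$ thus needs $\Omega(e^{2(n-1)s/n})$ copies, matching Eq.~(\ref{M}).

\section{Number of copies for a prescribed accuracy}

The average of $\pi_A$ over all $n$-cycles in $\Sym_M$ is central, and its eigenvalue on the range of $P_\lambda$ is $\hat p_n$. For any permutation, $\mean{\pi_A}$ is the product of the moments $p_l$ over its cycle lengths $l$. Thus $\hat p_n$ has mean $p_n$. Its second moment is the average of $\mean{(\pi\tau)_A}$ over two independent random $n$-cycles.

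If their supports are disjoint, $\mean{(\pi\tau)_A}=p_n^2$. Otherwise they share $k\ge1$ points, which has probability at most $\binom nk(n/M)^k$. Every cycle of $\pi\tau$ within the union of the supports contains a shared point. To see this, note that an orbit starting outside the support of $\pi$ follows $\tau$ until it enters that support, and then follows $\pi$ until it meets a shared point. There are thus at most $k$ cycles on these $2n-k$ points, counting fixed points.

Using $p_l\le\|\rho_A\|^{l-1}$ and $\|\rho_A\|\le p_n^{1/n}$, we find
\[
\mean{(\pi\tau)_A}\le\|\rho_A\|^{2n-2k}\le p_n^{2-2k/n}.
\]
Summing over $k\ge1$ gives Eq.~(\ref{var}). With the choice (\ref{M}), its right side is at most $e^{\sigma^2/2}-1\le\sigma^2$. If $\lambda$ is sampled only within distance $\delta$, Chebyshev's inequality still gives relative error at most $3\sigma$ with probability at least $8/9-\delta$.

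\section{States that are weakly entangled across several cuts}

For a partition $\cP$ of the sites, let $\epsilon(\cP)=1-\max|\langle\phi|\psi\rangle|^2$, where $\ket\phi$ runs over unit vectors that factorize over the parts. Regions $R_1,\dots,R_m$ \emph{generate} the partition in which two sites share a part exactly when no $R_a$ separates them. We show that this partition satisfies
\begin{equation}\label{cuts}
\epsilon(\cP)\le64\,\Gamma,\qquad\Gamma=\sum_a\gamma(R_a).
\end{equation}

We first prove that $\epsilon=\epsilon(\cP)$ obeys
\begin{equation}\label{quad}
\epsilon(1-2\epsilon)\le\Gamma .
\end{equation}
As in the analysis of the product test \cite{HM}, expand around an optimal $\ket\phi=\bigotimes_{C\in\cP}\ket{u_C}$. For $T\subseteq\cP$, let $w_T$ be the squared norm of the component of $\ket\psi$ that is orthogonal to $\ket{u_C}$ on each $C\in T$ and parallel to it on every other part. Then $w_\emptyset=1-\epsilon$. Also $w_T=0$ for $|T|=1$, since otherwise changing one factor would increase the overlap.

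Choose a product basis containing $\ket\phi$. For a region $R$ that is a union of parts, write the amplitudes of $\ket\psi$ as a matrix $\psi_{xy}$ across the cut, with $\ket\phi$ at position $00$. By the Cauchy--Binet formula, the squared moduli of its $2\times2$ minors sum to $\gamma(R)/2$. In particular,
\[
\sum_{x,y\ne0}|\psi_{00}\psi_{xy}-\psi_{x0}\psi_{0y}|^2\le\gamma(R)/2 .
\]
Now use $|a|^2\le2|a-b|^2+2|b|^2$. For any family $\mathcal T$ of sets $T$ that have parts on both sides of the cut,
\[
(1-\epsilon)\sum_{T\in\mathcal T}w_T\le\gamma(R)+2\sum_{T\in\mathcal T}w_{T\cap R}\,w_{T\setminus R}.
\]
Assign each $T$ with $|T|\ge2$ to one $R_a$ that splits it, and add the resulting inequalities. Different $T$ give different unordered pairs $\{T\cap R_a,T\setminus R_a\}$ of distinct nonempty sets. The last terms therefore add up to at most $(\sum_{T\ne\emptyset}w_T)^2=\epsilon^2$. We obtain $(1-\epsilon)\epsilon\le\Gamma+\epsilon^2$, which is Eq.~(\ref{quad}).

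Equation (\ref{cuts}) is trivial for $\Gamma>1/64$. For $\Gamma\le1/64$, let $\epsilon_a$ belong to the partition generated by the first $a$ regions. We show $\epsilon_a\le2\Gamma$ by induction, starting from $\epsilon_0=0$.

The state $\ket\psi$ is within trace distance $\sqrt\Gamma$ of its leading Schmidt term across $R_{a+1}$. An optimal product vector $\ket{\phi_a}$ is therefore within $\sqrt{\epsilon_a}+\sqrt\Gamma$ of a product across that cut, and hence of its own leading Schmidt term. This term can be taken to be the product of the leading Schmidt terms of the factors of $\ket{\phi_a}$, so it factorizes over the refined partition. Consequently
\[
\sqrt{\epsilon_{a+1}}\le2\sqrt{\epsilon_a}+\sqrt\Gamma\le4\sqrt\Gamma\le\tfrac12 .
\]
Equation (\ref{quad}) now gives $\epsilon_{a+1}\le2\Gamma$, which completes the proof.

\section{Compression of the register of a cluster}

The group $G=\Sym_M\times\Sym_M$ acts on $M$ copies of a region $C$ by
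\[
U_C(\pi,\tau)=\pi_{A\cap C}\,\tau_{B\cap C}.
\]
Its irreducible representations are $V_\alpha\otimes V_\beta$, for pairs of Young diagrams. The diagonal subgroup $\pi=\tau$ permutes whole copies of $C$. In any representation of $G$, let $Q^{(\ell)}$ project onto those irreducible components $\nu$ of the diagonal subgroup whose first row satisfies $\nu_1\ge M-\ell$. We call the integer $\ell\ge0$ the cutoff, and write $Q_C^{(\ell)}$ for this projector in the representation $U_C$. We need two properties.

First, on any $V_\alpha\otimes V_\beta$,
\begin{equation}\label{rank}
\mathrm{rank}\,Q^{(\ell)}\le M^{2\ell}.
\end{equation}
We may assume $\ell\le M$. The multiplicity $g$ of $\nu$ in $V_\alpha\otimes V_\beta$ is symmetric in the three diagrams, because the characters are real. Counting dimensions gives $gd_\alpha\le d_\beta d_\nu$ and $gd_\beta\le d_\alpha d_\nu$, and so $g\le d_\nu$. By the branching rule, $\nu_1\ge M-\ell$ holds exactly when $V_\nu$ contains a nonzero vector fixed by $\Sym_{M-\ell}$. All such $\nu$ occur in the permutation representation on ordered $\ell$-tuples of distinct points, whose dimension is at most $M^\ell$. The rank is thus at most $\sum d_\nu^2\le(\sum d_\nu)^2\le M^{2\ell}$.

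Second, with $\eta=1-\|\rho_C\|$,
\begin{equation}\label{tail}
\langle\Psi|\,1-Q_C^{(\ell)}\,\ket\Psi\le e^{2M\eta-\ell}.
\end{equation}
The state $\rho_C^{\otimes M}$ is a mixture of products of eigenvectors. The number $Y$ of factors that differ from a fixed leading eigenvector is binomial with parameters $M$ and $\eta$. If $Y\le\ell$, the product is fixed by all permutations of at least $M-\ell$ copies, so it lies in the range of $Q_C^{(\ell)}$. Finally, $\Pr[Y>\ell]\le\mean{e^{Y-\ell}}\le e^{(e-1)M\eta-\ell}$.

\section{Analysis of the scheme for arbitrary pure states}

Here we prove Eq.~(\ref{main}). Fix $0<\delta<1$ and set
\begin{align*}
b&=\lceil\log_2(8L^2/\delta)\rceil, &\Lambda&=\ln(8b\,2^L/\delta),\\
\Xi&=256L\Lambda, &K_*&=\lceil16M\Xi/\delta^2\rceil .
\end{align*}
For fixed $\delta$ we have $\Xi=O(L^2)$ and $K_*=O(ML^2)$.

\emph{Finding the clusters}--- Perform $b$ independent runs of step (a), each with $K_*$ rounds. For $0\le K\le K_*$, place sites $i$ and $j$ in the same part of $\cP_K$ if, in every run, $e_i+e_j$ lies in the span of the first $K$ vectors. This defines a partition. It consists of single sites for $K=0$ and becomes coarser as $K$ grows. Except with probability $\delta/4$, the following hold for all $K\le K_*$:

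(i) $\epsilon(\cP_K)\le\Xi/(K+1)$.

(ii) If $i$ and $j$ share a part of $\cP_K$, a fresh attempt with $K$ rounds gives them a Bell pair with probability at least $1/2$.

To prove (i), note from Eq.~(\ref{survive}) that a region with $\gamma(R)>0$ survives more than $2\Lambda/\gamma(R)$ initial rounds with probability at most $e^{-\Lambda}$. Except with probability $b2^Le^{-\Lambda}=\delta/8$, this happens for no region in any run. Now $e_i+e_j$ lies outside the span of the first $K$ vectors exactly when some region surviving those rounds separates $i$ from $j$. So $\cP_K$ is generated by regions with $\gamma(R)\le2\Lambda/K$. At most $L-1$ of them are needed, since we may select them one at a time so that each increases the number of parts. For $K\ge1$, Eq.~(\ref{cuts}) gives $\epsilon(\cP_K)\le128L\Lambda/K\le\Xi/(K+1)$. The case $K=0$ is trivial.

To prove (ii), fix a pair of sites and let $K'\le K_*$ be the largest number of rounds whose success probability is below $1/2$. The claim fails for this pair only if all $b$ runs succeed within $K'$ rounds. Summed over pairs, this has probability at most $L^22^{-b}\le\delta/8$.

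We assume (i) and (ii) from now on.

\emph{Merging the clusters}--- Prepare $\ket\Psi=\ket\psi^{\otimes M}$. Each current cluster has a leading site, which holds a register carrying a representation of $G$. Initially each site $j$ leads itself, and its register is its $M$ copies with the action $U_{\{j\}}$. (It may first pass this action to auxiliary qubits by applying $W$ locally.)

To \emph{transfer} a cluster with cutoff $\ell$, its leader proceeds as follows. It measures the irreducible representation $(\alpha,\beta)$ of its register, keeps the factor $V_\alpha\otimes V_\beta$, and sets the multiplicity space aside. It then measures $Q^{(\ell)}$, and the protocol aborts if the test fails. Otherwise it teleports the range of $Q^{(\ell)}$ to another leader, which takes at most $\lceil2\ell\log_2M\rceil$ Bell pairs by Eq.~(\ref{rank}). The recipient embeds the state in $V_\alpha\otimes V_\beta$ again. Its new register is the tensor product of this representation with its old one.

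For $K=1,\dots,K_*$ in turn, each part of $\cP_K$ is a union of parts of $\cP_{K-1}$. We keep one of their leaders and transfer the other parts to it, with cutoff
\[
\ell_K=\big\lceil2M\Xi/K+\ln(16L/\delta^2)\big\rceil .
\]
The Bell pairs come from repeated $K$-round attempts on fresh copies. Afterwards, all remaining clusters are transferred to one leader with cutoff $0$, which needs no Bell pairs. This leader measures the diagram $\lambda$ of the first factor of $G$ and outputs it.

\emph{Accuracy}--- Teleportation is exact, and $G$ acts trivially on everything that was set aside. The protocol therefore has the same statistics as the following measurements on $\ket\Psi$. For each transferred cluster $C$ in turn, measure the label $(\alpha,\beta)$ of $U_C$ and then the projector $Q_C$ with its cutoff. Finally, measure $\{P_\lambda\}$.

Every later cluster $C'$ either contains $C$ or is disjoint from it. The projectors onto the labels of $U_C$ are central in the algebra generated by $U_C$. They thus commute with $Q_C$, with every $U_{C'}$ and with $P_\lambda$, so the label measurements can be omitted without changing the output distribution. Similarly, $Q_C$ is central for the diagonal action on $C$, so all the $Q_C$ commute with one another. Let $Q$ be their product and $f=1-\|Q\Psi\|^2$. The output is $\lambda$ with probability $\|P_\lambda Q\Psi\|^2$, and is an abort with probability $f$.

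A cluster transferred at stage $K$ belongs to $\cP_{K-1}$, so $1-\|\rho_C\|\le\epsilon(\cP_{K-1})\le\Xi/K$ by (i). By Eq.~(\ref{tail}), its test fails on $\ket\Psi$ with probability at most $\delta^2/(16L)$. There are fewer than $L$ transfers. The final tests with cutoff $0$ all accept $\ket\phi^{\otimes M}$, where $\ket\phi$ is an optimal product vector for $\cP_{K_*}$. Together they fail on $\ket\Psi$ with probability at most
\[
1-|\langle\phi|\psi\rangle|^{2M}\le M\Xi/K_*\le\delta^2/16 .
\]
The union bound for commuting projectors gives $f\le\delta^2/8$.

The output is obtained by measuring an abort flag and $\lambda$ on the vector $Q\ket\Psi\ket0+(1-Q)\ket\Psi\ket1$. Its overlap with $\ket\Psi\ket0$ is $1-f$. The output distribution is therefore within $\sqrt{2f}\le\delta/2$ of $q_\lambda$.

\emph{Cost}--- By (ii), a Bell pair at stage $K$ costs at most $8K$ copies on average. Moreover,
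\[
K\ell_K\le2M\Xi+K_*[1+\ln(16L/\delta^2)]=O(ML^2\log L).
\]
All transfers together thus cost $O(L^3\log L\cdot M\log M)$ copies on average. We abort if they exceed $4/\delta$ times this bound, which happens with probability at most $\delta/4$. Finding the clusters takes a further $4bK_*=O(ML^2\log L)$ copies. The three errors add up to at most $\delta/4+\delta/2+\delta/4=\delta$, which proves Eq.~(\ref{main}). This bounds the number of copies. We make no claim about the gate count of the leaders' operations.

\section{Analysis of imperfect copies}

Let $\gamma$ now denote a known positive lower bound for $\ket\psi$. Use $K=\lceil2(L+5)/\gamma\rceil$ rounds for each GHZ state, and output arbitrary qubits if the span is incomplete. On perfect copies this happens with probability at most $2^{L-1}e^{-L-5}<1/200$. If $\zeta\le1/(800K)$, the probability that an attempt contains a faulty copy is also at most $1/200$. Each attempt then independently gives an exact GHZ state with probability at least $0.99$. Among $m$ attempts, at most $0.02m$ are faulty, except with probability $e^{-m/300}$.

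We purify these states by the standard method based on CSS codes \cite{Maneva,ChenLo}. For large $m$ there are CSS codes of length $m$ that encode at least $m/2$ qubits and correct $0.02m$ errors, since the achievable rate $1-2H_2(0.04)$ exceeds $1/2$ \cite{CS}. Here $H_2$ is the binary entropy. Every site measures the checks of such a code on its $m$ qubits. On perfect GHZ states, the $Z$ checks agree between sites, each $X$ check multiplies to $+1$ over the sites, and the logical qubits form GHZ states.

An arbitrary state on the faulty positions can be expanded in GHZ states with bit flips on sites $2,\dots,L$ and phase flips on site 1. Comparing the $Z$ checks of site $j$ with those of site 1 gives the syndrome of its bit flips. The products of the $X$ checks give the syndrome of the phase flips. All these patterns are supported on the faulty positions, so all are corrected.

With $m=O(\log M!+\log(1/\delta))$ we obtain all the GHZ states of step (1), except with probability $\delta$. The identity $\mathsf R(\tau)W=W\tau_A$ holds for every input, so steps (2) and (3) then sample $\tr{P_\lambda\varrho_A^{\otimes M}}$.

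\begin{thebibliography}{99}
\bibitem{Ekert} A. K. Ekert \emph{et al.}, Phys. Rev. Lett. \textbf{88}, 217901 (2002).
\bibitem{Alves} C. Moura Alves and D. Jaksch, Phys. Rev. Lett. \textbf{93}, 110501 (2004).
\bibitem{Daley} A. J. Daley, H. Pichler, J. Schachenmayer, and P. Zoller, Phys. Rev. Lett. \textbf{109}, 020505 (2012).
\bibitem{Islam} R. Islam \emph{et al.}, Nature \textbf{528}, 77 (2015).
\bibitem{Kaufman} A. M. Kaufman \emph{et al.}, Science \textbf{353}, 794 (2016).
\bibitem{Pichler13} H. Pichler, L. Bonnes, A. J. Daley, A. M. L\"auchli, and P. Zoller, New J. Phys. \textbf{15}, 063003 (2013).
\bibitem{Barthel} T. Barthel, arXiv:2611.37950.
\bibitem{Elben} A. Elben, B. Vermersch, M. Dalmonte, J. I. Cirac, and P. Zoller, Phys. Rev. Lett. \textbf{120}, 050406 (2018).
\bibitem{Keyl} M. Keyl and R. F. Werner, Phys. Rev. A \textbf{64}, 052311 (2001).
\bibitem{Acharya} J. Acharya, I. Issa, N. V. Shende, and A. B. Wagner, arXiv:1711.00814.
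\bibitem{Pichler16} H. Pichler, G. Zhu, A. Seif, P. Zoller, and M. Hafezi, Phys. Rev. X \textbf{6}, 041033 (2016).
\bibitem{Quek} Y. Quek, E. Kaur, and M. M. Wilde, Quantum \textbf{8}, 1220 (2024).
\bibitem{MH} K. Matsumoto and M. Hayashi, arXiv:quant-ph/0509140.
\bibitem{Matsumoto} K. Matsumoto, arXiv:0709.3250.
\bibitem{Leone} L. Leone, J. Rizzo, J. Eisert, and S. Jerbi, arXiv:2502.12284.
\bibitem{Tirone} S. Tirone, F. A. Mele, V. Giovannetti, and L. Lami, arXiv:2609.40080.
\bibitem{Takagi} R. Takagi, K. Watanabe, T. Matsuura, H. Arai, and M. Hayashi, arXiv:2609.40215.
\bibitem{SVW} J. A. Smolin, F. Verstraete, and A. Winter, arXiv:quant-ph/0505038.
\bibitem{Vrana} P. Vrana and M. Christandl, arXiv:1805.09096.
\bibitem{Botero} A. Botero and J. Mej\'ia, arXiv:1712.09174.
\bibitem{Bouland} A. Bouland, T. Giurgic\u{a}-Tiron, and J. Wright, arXiv:2410.12706.
\bibitem{Hinsche} M. Hinsche, J. Eisert, and J. Carrasco, arXiv:2505.15770.
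\bibitem{SST} P. W. Shor, J. A. Smolin, and A. V. Thapliyal, Phys. Rev. Lett. \textbf{90}, 107901 (2003).
\bibitem{Eisert} J. Eisert, K. Jacobs, P. Papadopoulos, and M. B. Plenio, Phys. Rev. A \textbf{62}, 052317 (2000).
\bibitem{Harrow} A. W. Harrow, Ph.D. thesis, arXiv:quant-ph/0512255.
\bibitem{CGW} Z. Chen, M. Gao, and Q. Wang, arXiv:2608.11151.
\bibitem{CW} K. Chen and Q. Wang, arXiv:2608.18070.
\bibitem{Jones} B. D. M. Jones and A. Montanaro, arXiv:2406.16827.
\bibitem{CC} P. Calabrese and J. Cardy, J. Stat. Mech. P04010 (2005).
\bibitem{Subasi} Y. Suba\c{s}\i, L. Cincio, and P. J. Coles, J. Phys. A \textbf{52}, 044001 (2019).
\bibitem{Deside} S. Deside, V. Kala, and N. J. Cerf, arXiv:2611.17021.
\bibitem{HM} A. W. Harrow and A. Montanaro, J. ACM \textbf{60}, 3 (2013).
\bibitem{Maneva} E. N. Maneva and J. A. Smolin, arXiv:quant-ph/0003099.
\bibitem{ChenLo} K. Chen and H.-K. Lo, Quantum Inf. Comput. \textbf{7}, 689 (2007).
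\bibitem{CS} A. R. Calderbank and P. W. Shor, Phys. Rev. A \textbf{54}, 1098 (1996).
\end{thebibliography}

\end{document}
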